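\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Wiener}{Wiener's criterion for cylinders}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{openprob}[thm]{Open problem}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bdy}{\partial}
\newcommand{\uP}{\overline{H}}
\newcommand{\lP}{\underline{H}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\cp}{\operatorname{cap}_p}
\newcommand{\Cp}{\operatorname{Cap}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\begin{document}

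\title{A Wiener test for the subcritical $p$-parabolic equation\\
in soda cans with arbitrary bottoms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small\textbf{Abstract.}
We study boundary regularity for $\bdy_tu=\Delta_pu$ when $1<p<2n/(n+1)$,
a range not covered by the Wiener criterion of Avelin and Parviainen.
We consider all domains that expand in time, with no symmetry, smoothness or
thickness assumption. The test is Wiener's integral, in which a part of the
complement is counted only if its $p$-capacity is large compared with its Riesz
capacity of order $p$ and exponent $1/(2-p)$, weighted by the time at which it
disappears. Divergence implies regularity. Convergence with the weight
$|\log r|^\eps$, for some $\eps>0$, implies irregularity. As consequences we
characterize regularity for all self-similar expanding domains, and for soda cans
built around Ahlfors regular sets of dimension less than $n-p$.

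\medskip
\noindent\emph{Key words and phrases}: boundary regularity, fast diffusion,
$p$-parabolic equation, Riesz capacity, soda can domain, Wiener criterion,
Wolff potential.}

\section{Soda cans with arbitrary bottoms}

In a cylinder, boundary regularity for the $p$-parabolic equation
\begin{equation}\label{eq-para}
\bdy_tu-\Delta_pu:=\bdy_tu-\Div(|\nabla u|^{p-2}\nabla u)=0
\end{equation}
is decided by an elliptic test.

\begin{Wiener}
Let $1<p<n$, let $G\subset\R^n$ be bounded and open, and let $0\in\bdy G$.
Then $(0,0)$ is regular with respect to $G\times(-1,1)$ if and only if
\[
\int_0^1\biggl(\frac{\cp(\Bb(0,r)\setminus G)}{r^{n-p}}\biggr)^{1/(p-1)}\frac{dr}{r}=\infty .
\]
\end{Wiener}

For $p$-harmonic functions this is due to Maz'ya~\cite{Maz} and
Kilpel\"ainen--Mal\'y~\cite{KM}. It was carried over to \eqref{eq-para} by
Kilpel\"ainen--Lindqvist~\cite{KL}, see also
Bj\"orn--Bj\"orn--Gianazza--Parviainen~\cite[Theorem~3.9]{BBGP}.
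For general sets in space-time, the heat equation was settled by
Lanconelli~\cite{Lan} and Evans--Gariepy~\cite{EG}.
Recently, Avelin--Parviainen~\cite{APw} proved a Wiener criterion for arbitrary
bounded open sets when $p>2n/(n+1)$ and $p\ne2$.

Much less is known for smaller $p$. There is no Barenblatt solution, and mass
can escape to infinity in finite time. The capacitary boundary estimate of
Gianazza--Liao~\cite{GL} in this range concerns cylinders.
Bj\"orn--Bj\"orn~\cite[Proposition~1.4]{BB} showed that the origin is irregular
for the soda can
\begin{equation}\label{eq-can}
\{(x,t):0<-t<\theta|x|^p<\theta\}
\end{equation}
when $p<2n/(n+1)$, although the complement fills a fixed portion of every cylinder
$B(0,r)\times(-r^p,0)$. Avelin--Parviainen~\cite{APs} completed the classification
of the radial soda cans of power type, and showed that \eqref{eq-can} is regular at
the origin for all larger $p$. To our knowledge, the literature contains no
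Wiener type test for noncylindrical domains when $p<2n/(n+1)$.

In this paper we give such a test for all expanding domains. We assume throughout that
\[
n\ge2,\qquad 1<p<\frac{2n}{n+1},\qquad q:=\frac1{2-p},\qquad q':=\frac{q}{q-1}=\frac1{p-1}.
\]
The upper bound on $p$ says precisely that $pq<n$.
For a lower semicontinuous function $\tau:\R^n\to[0,\infty]$, let
\[
\Theta_\tau=\{(x,t):|x|<1\text{ and }0<-t<\min\{\tau(x),1\}\},
\]
and assume that $(0,0)\in\bdy\Theta_\tau$. Near the origin, every open subset of
$\{t<0\}$ whose time sections increase up to $t=0$ has this form.
The future plays no role for regularity, by \cite[Section~3]{BBGP}.

The test involves two classical capacities of compact sets $K\subset\R^n$,
\begin{align*}
\cp(K)&=\inf\Bigl\{\int|\nabla\phi|^p\,dx:\phi\in C_0^\infty(\R^n),\ \phi\ge1\text{ on }K\Bigr\},\\
\Cp(K)&=\inf\Bigl\{\int f^q\,dx:f\ge0,\ If\ge1\text{ on }K\Bigr\},
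\end{align*}
where $If=(n-p)^{-1}|x|^{p-n}*f$ is the Riesz potential of order $p$.

\begin{definition}
Let $A>0$. A compact set $K$ is \emph{$A$-persistent} if $\tau$ is bounded on $K$ and
\[
\cp(K)\ge A\Bigl(\sup_K\tau\Bigr)^{q-1}\Cp(K).
\]
We let
\[
\Gamma_A(r)=\sup\{\cp(K):K\subset\Bb(0,r)\text{ is $A$-persistent}\},\qquad
\om_A(r)=\biggl(\frac{\Gamma_A(r)}{r^{n-p}}\biggr)^{1/(p-1)}.
\]
\end{definition}

The set $K$ lies in the complement until time $-\sup_K\tau$. The quantity
$(\cp(K)/\Cp(K))^{1/(q-1)}$ measures how long solutions remember $K$ afterwards.
For a ball of radius $\rho$ it is a multiple of $\rho^p$.

\begin{thm}\label{thm-main}
Let $\tau:\R^n\to[0,\infty]$ be lower semicontinuous, with $(0,0)\in\bdy\Theta_\tau$.
\begin{enumerate}
\item\label{it-reg}
The origin is regular with respect to $\Theta_\tau$ if
\[
\int_0^1\om_A(r)\,\frac{dr}r=\infty\quad\text{for every }A>0.
\]
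\item\label{it-irr}
The origin is irregular with respect to $\Theta_\tau$ if
\[
\int_0^1\om_A(r)\,|\log r|^\eps\,\frac{dr}r<\infty\quad\text{for some }A>0\text{ and }\eps>0.
\]
\end{enumerate}
\end{thm}

If $\tau=\infty$ in $G$ and $\tau=0$ elsewhere, then
$\Gamma_A(r)=\cp(\Bb(0,r)\setminus G)$ and we are back to Wiener's integral.
Hence the exponent $1/(p-1)$ is the correct one in both parts.
The two conditions do not change when $\tau$ is multiplied by a constant.
Since regularity passes to subsets, the theorem therefore also applies to every
open set lying between $\Theta_\tau$ and $\Theta_{C\tau}$, whether it expands or not.

For scale invariant domains the test is a complete characterization.

\begin{cor}\label{cor-self}
Assume that $\tau(ax)\equiv a^p\tau(x)$ for some $0<a<1$. Then the origin is irregular
with respect to $\Theta_\tau$ if and only if there is a constant $C$ such that
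\begin{equation}\label{eq-self}
\cp(K)\le C\Bigl(\sup_K\tau\Bigr)^{q-1}\Cp(K)
\end{equation}
for all compact sets $K$ on which $\tau$ is bounded.
\end{cor}

The next result explains the threshold $p=2n/(n+1)$ for \eqref{eq-can}.
It is the exponent at which the critical dimension $n-p/(2-p)$ reaches the dimension of a point.

\begin{cor}\label{cor-frac}
Let $F\ni0$ be a closed set which is Ahlfors $d$-regular at scales up to~$1$, where
$0\le d<n-p$. Let $\tau=\theta\dist(\cdot,F)^l$ with $l,\theta>0$. Then the origin is
regular with respect to $\Theta_\tau$ if and only if
\[
l>p,\qquad\text{or}\qquad l=p\ \text{ and }\ d\ge n-\frac p{2-p}.
\]
\end{cor}

The capacity $\Cp$ is known from the work of Phuc--Verbitsky~\cite{PV}, where it governs
the solvability of $-\Delta_pV=V+\mu$. Supersolutions of this equation produce
supersolutions of \eqref{eq-para} by separation of variables, and the function
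$C(-t/|x|^p)^q$ used in \cite{BB} is the simplest example. A related capacity was used by
Pierre~\cite{Pierre} for the fast diffusion equation with measure data.

The main difficulty in \ref{it-irr} is that the persistent and nonpersistent parts of the
complement are mixed at all scales, and supersolutions cannot be added.
Lemma~\ref{lem-step} removes the nonpersistent part at the cost of a universal factor on the
persistent part. For small boundary data, this factor is paid only once while the remaining
time shrinks by an arbitrarily large ratio. This is the origin of the arbitrarily small $\eps$.
In \ref{it-reg} we accumulate increments over the scales, as in \cite{Maz} and \cite{APw}.
The new ingredient there is Lemma~\ref{lem-survive}.

Theorem~\ref{thm-main} is not a full Wiener criterion. It leaves a logarithmic gap, it
concerns expanding domains, and it omits the endpoint $p=2n/(n+1)$.
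We do not expect that the weight can simply be dropped, since $\Gamma_A$ does not add up
the contributions of sets that disappear at very different times.

\begin{openprob}
Does Theorem~\ref{thm-main} have a counterpart for arbitrary open sets, with a parabolic
capacity in place of $\cp$?
\end{openprob}

Sections~\ref{sect-prelim} and~\ref{sect-bdy} collect the elliptic and parabolic tools.
Parts \ref{it-irr} and \ref{it-reg} of Theorem~\ref{thm-main} are proved in
Sections~\ref{sect-irr} and~\ref{sect-reg}, and the corollaries in Section~\ref{sect-ex}.

\section{Preliminaries}\label{sect-prelim}

We write $a\lesssim b$ if $a\le Cb$, where $C$ depends only on $n$ and $p$ unless otherwise
stated. Measures are nonnegative, and $\mu_E$ is the restriction of $\mu$ to $E$.
A \emph{density} is a bounded nonnegative function with compact support, regarded as a measure.
Let
\begin{gather*}
W^R\mu(x)=\int_0^R\biggl(\frac{\mu(B(x,r))}{r^{n-p}}\biggr)^{q'}\frac{dr}r,\qquad W=W^\infty,\\
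I\mu(x)=\int_0^\infty\frac{\mu(B(x,r))}{r^{n-p}}\,\frac{dr}r,\qquad
M_p\mu(x)=\sup_{r>0}\frac{\mu(B(x,r))}{r^{n-p}}.
\end{gather*}
Since $q'>1$, we have
\begin{equation}\label{eq-WI}
(M_p\mu)^{q'}\lesssim W\mu\lesssim(I\mu)^{q'}\quad\text{and}\quad
W(\mu+\nu)\le2^{q'}(W\mu+W\nu).
\end{equation}
The Wolff potential $W\mu$ of a density is continuous.

If $Z\ge0$ is $p$-superharmonic in $B(x,3R)$ and $\nu=-\Delta_pZ$, then by
Kilpel\"ainen--Mal\'y \cite[Theorem~1.6]{KM},
\begin{equation}\label{eq-KM}
W^R\nu(x)\lesssim Z(x)\lesssim\inf_{B(x,R)}Z+W^{2R}\nu(x).
\end{equation}
In particular, for a density $\mu$, the finite energy solution $U_\mu$ of
$-\Delta_pU_\mu=\mu$ in $\R^n$, which is continuous, satisfies
\begin{equation}\label{eq-global}
c_1^{-1}W\mu\le U_\mu\le c_1W\mu,\qquad c_1=c_1(n,p)\ge1.
\end{equation}

Let $U$ be the capacitary potential of a compact set $K$ in $D$, where $D$ is a ball
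or $\R^n$, see \cite{HKM}. Then $0\le U\le1$, and $U=1$ on $K$ outside a set of zero
$p$-capacity. The equilibrium measure $\sigma=-\Delta_pU$ is supported in $K$, and
$\sigma(K)=\int|\nabla U|^p\,dx\ge\cp(K)$, with equality if $D=\R^n$.
In the latter case $U$ is comparable to $W\sigma$. We also use the standard fact that
\begin{equation}\label{eq-dom}
W\mu\lesssim1\quad\text{implies}\quad\mu(F)\lesssim\cp(F)\quad\text{for compact }F.
\end{equation}
(Test the equation for the potential $U$ of $\mu$ with $(2\sup U-U)\phi^p$.)

We turn to $\Cp$. It is subadditive and translation invariant, and
$\Cp(\Bb(0,r))=cr^{n-pq}$. Let
\[
\|\mu\|=\sup\{\mu(K)/\Cp(K):K\text{ compact}\}.
\]
This quantity is subadditive and does not increase under mollification.
Sobolev's inequality $|K|^{1-pq/n}\lesssim\Cp(K)$ and a sum over dyadic annuli give, respectively,
\begin{equation}\label{eq-morrey}
\|\chi_{B(0,r)}\|\lesssim r^{pq}\quad\text{and}\quad
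\int(R+|y|)^{p-n}\,d\mu(y)\lesssim\|\mu\|R^{p(1-q)}.
\end{equation}
By Maz'ya--Verbitsky~\cite[Theorem~2.1]{MV}, the measure $(I\mu)^{q'}\,dx$ satisfies
\begin{equation}\label{eq-MV}
\|(I\mu)^{q'}\|\lesssim\|\mu\|^{q'}.
\end{equation}
If $\mu$ is concentrated on $K$ and $If\ge1$ on $K$, then $\mu(K)\le\int fI\mu\,dx$.
H\"older's inequality and the Muckenhoupt--Wheeden inequality
$\int(I\mu)^{q'}dx\lesssim\int(M_p\mu)^{q'}dx$, see \cite[Theorem~3.6.1]{AH}, thus yield
\begin{equation}\label{eq-dual}
\mu(K)^q\lesssim\Cp(K)\biggl(\int(M_p\mu)^{q'}\,dx\biggr)^{q-1}.
\end{equation}

\begin{lem}\label{lem-thin}
Let $K$ be compact, $\rho>0$ and $0\le d<n-pq$. Assume that for all $x$ and $t\ge\rho$, the set
$K\cap B(x,t)$ can be covered by $N(t/\rho)^d$ balls of radius $\rho$. Then
\[
\cp(K)\le C(n,p,d,N)\rho^{p(q-1)}\Cp(K).
\]
In particular, if $A\ge1$ and $K\subset\Bb(0,r)$ is $A$-persistent with $\cp(K)>0$, then
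$\sup_K\tau\lesssim r^p$.
\end{lem}

\begin{proof}
Let $\sigma$ be the equilibrium measure of $K$ in $\R^n$. By \eqref{eq-dom},
$\sigma(B(x,t))\le Cm(t)$, where $m(t)=t^{n-p}$ for $t\le\rho$ and
$m(t)=\rho^{n-p}(t/\rho)^d$ for $t\ge\rho$. Fubini's theorem and $(q-1)(q'-1)=1$ give
\[
\int W\sigma\,dx\le C\sigma(K)\int_0^\infty\biggl(\frac{m(t)}{t^{n-pq}}\biggr)^{q'-1}\frac{dt}t
\le C\rho^p\sigma(K).
\]
Now use \eqref{eq-WI} and \eqref{eq-dual}. The last claim is the case $d=0$, $\rho=r$.
\end{proof}

The next lemma is a form of the well-known quasiadditivity of Riesz capacities.
We let $r_j=2^{-j}$ and $S_j=\{r_j/4\le|x|\le2r_j\}$.

\begin{lem}\label{lem-quasi}
If $\mu_j$ is supported in $S_j$ and $\|\mu_j\|\le1$ for all $j$, then $\|\sum_j\mu_j\|\lesssim1$.
\end{lem}

\begin{proof}
Let $If\ge1$ on $K$, and let $f_j$ be the restriction of $f$ to $\{r_j/8\le|x|\le4r_j\}$.
If $If_j\ge\frac12$ on $K\cap S_j$, then $\mu_j(K)\le2^q\int f_j^q\,dx$.
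Otherwise $I(f-f_j)>\frac12$ at some point of $S_j$, and hence $If\gtrsim1$ on all of $S_j$. Then
$\mu_j(K)\lesssim r_j^{n-pq}\lesssim\int_{S_j}(If)^q|x|^{-pq}\,dx$.
Sum over $j$ and use the Hardy type inequality $\int(If)^q|x|^{-pq}\,dx\lesssim\int f^q\,dx$,
which holds since $pq<n$, see \cite{SW}.
\end{proof}

\section{Boundary regularity}\label{sect-bdy}

We follow the definitions in \cite[Sections~2--3]{BB}. For a bounded open set $\Theta$ and
$f\in C(\bdy\Theta)$, the upper Perron solution $\uP f$ is the infimum of the
\emph{upper functions}, i.e.\ the $p$-superparabolic functions whose lower limits on
$\bdy\Theta$ are at least $f$. The lower Perron solution $\lP f=-\uP(-f)$ is the supremum of
the corresponding \emph{lower functions}. Both are $p$-parabolic, by \cite{KL}.
A point $\xi_0\in\bdy\Theta$ is \emph{regular} if $\uP f(\xi)\to f(\xi_0)$ as $\xi\to\xi_0$ for all
such $f$, or equivalently if this holds for $\lP f$.

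Continuous weak supersolutions are $p$-superparabolic, by \cite[Lemma~3.5]{KKP}, and bounded
$p$-superparabolic functions are weak supersolutions, by \cite[Theorem~2.12]{GKM}.
We also need the following results.

\medskip
\noindent\emph{Comparison} \cite[Theorem~2.4]{BBGP}.
Let $u$ be $p$-superparabolic and bounded below, and $v$ be $p$-subparabolic and bounded above, in a
bounded open set $G\subset\{t<0\}$. If $\limsup v\le\liminf u$ at all points of $\bdy G$ with $t<0$,
then $v\le u$.

\medskip
\noindent\emph{Barrier families} \cite[Theorem~3.3]{BBGP}.
The point $\xi_0$ is regular if there are positive $p$-superparabolic functions $w_j$, tending to $0$
at $\xi_0$, such that $w_j\ge j\psi$ in $\Theta$ for some continuous $\psi$ which is positive on
$\overline\Theta\setminus\{\xi_0\}$.

\medskip
\noindent\emph{Energy inequality.}
Let $D$ be a ball and $u\ge0$ be a bounded weak supersolution near $\overline D\times(t_0,0)$.
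Let $V\in L^p(t_0,0;W^{1,p}_0(D))$ be bounded, with $\bdy_tV\in L^2$. Assume that $V$ is a weak solution
outside a closed set, and that $V\le u$ in a neighbourhood of that set.
Then $y=(V-u)_+$ satisfies, for a.e.\ $t'<t''$,
\begin{equation}\label{eq-energy}
\frac12\int_Dy(x,t'')^2\,dx+\int_{t'}^{t''}\!\!\int_D\mathcal E\,dx\,dt\le\frac12\int_Dy(x,t')^2\,dx,
\end{equation}
where $\mathcal E=(|\nabla V|^{p-2}\nabla V-|\nabla u|^{p-2}\nabla u)\cdot\nabla y\ge0$.
This is obtained by testing both equations with $y$ after mollification in time, as in the usual proof
of the weak comparison principle.

\medskip
\noindent\emph{Expansion of positivity} \cite[Chapter~4, Proposition~5.1]{DGV}.
There are $L\ge100$, $c>0$ and $0<\delta'<\delta<1$, depending only on $n$ and $p$, with the following
property. If $u\ge0$ is a bounded weak supersolution in $B(0,Lr)\times(t_0,0)$, then for a.e.\ $t$
such that $u(\cdot,t)\ge h$ on half of $B(0,r)$,
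\begin{equation}\label{eq-expansion}
u\ge ch\quad\text{a.e.\ in }B(0,r)\times(t+\delta'h^{2-p}r^p,\ t+\delta h^{2-p}r^p)\cap\{t<0\}.
\end{equation}
(Apply the cited result to the solution with zero lateral values which starts at time $t$ from $h$ times
the characteristic function of this half. That solution lies below $u$.)

\section{Proof of Theorem~\ref{thm-main}\,\ref{it-irr}}\label{sect-irr}

Since $\Gamma_A$ is nonincreasing in $A$, we may assume that $A\ge1$ and $\eps\le1$.
Let $a_j=\om_A(r_j)+r_j$. As $\Gamma_A(r)$ is nondecreasing in $r$, the assumption says that
\begin{equation}\label{eq-ass}
\sum_{j\ge1}j^\eps a_j<\infty.
\end{equation}

We first split the complement into a part of small mass and a part of small norm.

\begin{lem}\label{lem-split}
If $0<s^{1/p}\le R<\frac14$, then there are densities $\alpha$ and $\beta$ such that
$\alpha=0$ in $B(0,s^{1/p}/4)$,
\begin{gather*}
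W(\alpha+\beta)\ge1\quad\text{on }\{\tau\le s\}\cap\Bb(0,R),\\
\|\beta\|\lesssim As^{q-1}\quad\text{and}\quad
I\alpha(0)\lesssim\sum_{s^{1/p}\le r_j\le2R}a_j^{p-1}.
\end{gather*}
\end{lem}

\begin{proof}
Fix $j$ with $s^{1/p}\le r_j\le2R$. Let $\sigma$ be the equilibrium measure in $\R^n$ of the compact set
$K=\{\tau\le s\}\cap\{r_j/2\le|x|\le r_j\}$. By \eqref{eq-dom}, $\sigma(F)\le C_*\cp(F)$ for compact $F$.
Call a compact set $F\subset K$ \emph{heavy} if
\[
\sigma(F)>C_*As^{q-1}\Cp(F).
\]
A heavy set is $A$-persistent, and so $\sigma(F)\le C_*\Gamma_A(r_j)$. Finite disjoint unions of heavy sets
are heavy. Take a maximal disjoint family of heavy sets, which is necessarily countable, and let $G$ be its
union. Then, using maximality and inner regularity for the second inequality,
\[
\sigma(G)\le C_*\Gamma_A(r_j)\quad\text{and}\quad\|\sigma_{K\setminus G}\|\le C_*As^{q-1}.
\]

We have $W\sigma\gtrsim1$ on $K$, except on a set of zero $p$-capacity. Some $p$-superharmonic function is
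infinite on that set, by \cite[Theorem~10.1]{HKM}. By \eqref{eq-KM}, there is thus a measure $\zeta$, with
compact support in the interior of $S_j$ and mass at most $r_j^{n-1}$, such that $W(\sigma+\zeta)\gtrsim1$
everywhere on $K$. For $\mu=\sigma+\zeta$, the lower semicontinuous functions
\[
x\longmapsto\int_\delta^\infty\biggl(\frac{\mu(B(x,r-\delta))}{r^{n-p}}\biggr)^{q'}\frac{dr}r
\]
increase to $W\mu$ as $\delta\to0$. They are dominated by the Wolff potential of the mollification of $\mu$
at scale $\delta$. By compactness, the lower bound on $K$ thus survives a sufficiently fine mollification.
Let $\alpha_j$ and $\beta_j$ be such mollifications of $\sigma_G+\zeta$ and $\sigma_{K\setminus G}$,
supported in $S_j$. Then $I\alpha_j(0)\lesssim a_j^{p-1}$.

Finally, $\beta_*=s^{-1}\chi_{B(0,s^{1/p})}$ satisfies $W\beta_*\gtrsim1$ on $\Bb(0,s^{1/p})$, and
$\|\beta_*\|\lesssim s^{q-1}$ by \eqref{eq-morrey}. By Lemma~\ref{lem-quasi}, we can take
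$\alpha=C\sum_j\alpha_j$ and $\beta=C(\beta_*+\sum_j\beta_j)$.
\end{proof}

The following lemma is the key step. It is essential that $C_0$ does not depend on $b$.

\begin{lem}\label{lem-step}
There is $C_0=C_0(n,p)\ge1$ such that for every $0<b<1$ there is $0<\kappa=\kappa(n,p,b)<1$ with the
following property. Let $B$ be a ball, $s>0$, and $\nu$ and $\phi$ be densities with
$\|\phi\|\le\kappa s^{q-1}$. Then there is a density $\phi'$, with $\|\phi'\|\le2b\|\phi\|$, such that
\[
v\le C_0W(\nu+\phi')\quad\text{in }G\cap\{t\ge-s/2\}
\]
whenever $G\subset B\times(-s,0)$ is open, $v$ is $p$-subparabolic in $G$,
\[
v\le W(\nu+\phi)\text{ in }G\qquad\text{and}\qquad
\limsup v\le W(\nu+b\phi)\text{ on }\bdy G\cap\{-s<t<0\}.
\]
\end{lem}

\begin{proof}
Let $h_1=2^{q'+1}c_1$ and $h_0=h_1b^{-q'}$. Let $h(t)$ be smooth and nonincreasing, with $h=h_0$ near $t=-s$,
$h=h_1$ for $t\ge-s/2$, and $|h'|\le4h_0/s$. With a large constant $C=C(n,p)$, let
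\[
g=\frac{Ch_0}{s}(I\phi)^{q'}\chi_B,\qquad\phi'=b\phi+g,\qquad U=U_{\nu+\phi'},\qquad P=W(\nu+\phi).
\]
By \eqref{eq-MV},
$\|g\|\lesssim h_0s^{-1}\|\phi\|^{q'}\le h_0\kappa^{q'-1}\|\phi\|$, and so $\|g\|\le b\|\phi\|$ if $\kappa$
is small. By \eqref{eq-global},
\begin{equation}\label{eq-hU}
hU\ge2^{q'+1}W(\nu+b\phi)\quad\text{and}\quad h_0U\ge P.
\end{equation}

Consider the open set $G'=\{(x,t)\in G:h(t)U(x)<P(x)\}$. In $G'$, \eqref{eq-hU} and \eqref{eq-WI} give
$2^{q'+1}W\nu<P\le2^{q'}(W\nu+W\phi)$. Hence $W\nu<W\phi$, and
\[
U\le P/h_1\le W\phi\lesssim(I\phi)^{q'}\quad\text{in }G'.
\]
If $C$ is large enough, it follows that
\[
\bdy_t(hU)-\Delta_p(hU)=h'U+h^{p-1}(\nu+\phi')\ge g-\frac{4h_0}sU\ge0\quad\text{in }G'.
\]
By \eqref{eq-hU}, $G'$ stays away from $t=-s$. A point of $\bdy G'$ with $t<0$ either belongs to $\bdy G$ or
satisfies $hU=P$. In both cases $\limsup v\le hU$ there. The comparison principle gives $v\le hU$ in $G'$,
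while $v\le P\le hU$ in $G\setminus G'$. The lemma follows with $C_0=c_1h_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{it-irr}]
We will choose constants $\Lambda\ge16$, $b$, $\la\le1$ and $k_0$, in this order. For $k\ge k_0$, let
\begin{gather*}
s_k=\Lambda^{-k},\qquad R_k=k^2s_k^{1/p},\qquad B_k=B(0,R_k),\qquad
G_k=\Theta_\tau\cap(B_k\times(-s_k,0)),\\
A_k=\{R_k/2\le|x|\le2R_k\},\qquad\delta_k=s_k^{q-1}R_k^{p(1-q)}=k^{-2p(q-1)}.
\end{gather*}
Let $\alpha_k$ and $\beta_k$ be given by Lemma~\ref{lem-split} with $s=s_k$ and $R=R_k$.
Choose $f\in C(\bdy\Theta_\tau)$ with $0\le f\le\la=f(0,0)$ and $f=0$ for $|x|\ge s_{k_0}^{1/p}$.

\medskip
\emph{Step 1: The induction.}
We construct numbers $e_k\ge0$ and densities $\nu_k$ and $\phi_k$ such that every lower function $v$ for $f$
satisfies
\begin{equation}\label{eq-ind}
v\le e_k+W(\nu_k+\phi_k)\text{ in }G_k,\qquad\text{where }\|\phi_k\|\le\frac{\kappa}{2C_1}s_k^{q-1}.
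\end{equation}
Here $C_1=C_1(n,p)\ge1$ is specified below. We let $C_2=C_0^{p-1}C_1$ and $b=\Lambda^{1-q}/(4C_2)$, and take
$\kappa$ from Lemma~\ref{lem-step}.

Let $e_{k_0}=0$, $\nu_{k_0}=0$ and $\phi_{k_0}=C\la^{p-1}s_{k_0}^{-1}\chi_{B(0,s_{k_0}^{1/p})}$.
For large $C=C(n,p)$, the stationary supersolution $c_1^{-1}U_{\phi_{k_0}}$ dominates $f$.
By comparison, \eqref{eq-global} and \eqref{eq-morrey}, we get \eqref{eq-ind} for $k=k_0$, if $\la$ is small
independently of $k_0$.

Assume \eqref{eq-ind}, and let $m_k=I\nu_k(0)$. On $\Bb_k$, the part of $\nu_k$ outside $2B_k$ has Riesz
potential $\lesssim m_k$. On $\bdy B_k$, the part of $\phi_k$ outside $A_k$ has Riesz potential
$\lesssim\delta_k$, by \eqref{eq-morrey}. By \eqref{eq-WI}, we can therefore fix $C_1=C_1(n,p)$ so that, with
\begin{align*}
e_{k+1}&=e_k+C_1(m_k+\delta_k)^{q'},\\
\nu&=C_1(\nu_k\chi_{2B_k}+\phi_k\chi_{A_k})+\la^{p-1}\alpha_k,\\
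\phi&=C_1\phi_k+b^{-1}\la^{p-1}\beta_k,
\end{align*}
we have $v-e_{k+1}\le W(\nu+\phi)$ in $G_k$, and $\limsup(v-e_{k+1})\le W\nu$ at the points of $\bdy G_k$ with
$|x|=R_k$.

Any other point $(x,t)\in\bdy G_k$ with $-s_k<t<0$ lies on $\bdy\Theta_\tau$, and so $\tau(x)\le s_k$.
At such a point,
\[
\limsup v\le\la\le W(\la^{p-1}(\alpha_k+\beta_k))\le W(\nu+b\phi).
\]
Moreover, $\|\phi\|\le\kappa s_k^{q-1}$ if $\la$ is small in terms of $n$, $p$, $A$ and $\Lambda$.
Since $G_{k+1}\subset G_k\cap\{t\ge-s_k/2\}$, Lemma~\ref{lem-step} applied to $v-e_{k+1}$ gives \eqref{eq-ind}
for $k+1$, with
\[
\nu_{k+1}=C_0^{p-1}\nu\quad\text{and}\quad\phi_{k+1}=C_0^{p-1}\phi'.
\]
The required bound on $\|\phi_{k+1}\|$ follows from the choice of $b$.

\medskip
\emph{Step 2: The numbers $e_k$ stay small.}
By construction,
\[
\nu_{k+1}\le C_2(\nu_k\chi_{2B_k}+\psi_k),\quad\text{where }\psi_k=\phi_k\chi_{A_k}+\alpha_k.
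\]
The function $\psi_i$ vanishes in $B(0,s_i^{1/p}/4)$. It therefore contributes to $\nu_{k+1}$ only if
$\Lambda^{(k-i)/p}\le8k^2$, and then with a factor at most
\[
C_2^{k+1-i}\le C_2(8k^2)^{p\log C_2/\log\Lambda}.
\]
We now fix $\Lambda$ so large that $2pq'\log C_2/\log\Lambda\le\eps/2$.
In the rest of this step, $C$ may depend on $\Lambda$, but not on $k$ or $k_0$.

The relevant $i$ satisfy $0\le k-i\le C\log k$, and
$I\psi_i(0)\lesssim\delta_i+I\alpha_i(0)$ by \eqref{eq-morrey}.
The indices $j$ appearing in the bound for $I\alpha_i(0)$ belong to
\[
J_k=\{j\ge1:|j-(k/p)\log_2\Lambda|\le C\log k\}.
\]
Since $\delta_k^{q'}=k^{-2pq}$, H\"older's inequality gives
\[
m_{k+1}^{q'}+(I\alpha_k(0))^{q'}\le Ck^{\eps/2}(\log k)^C\biggl(k^{-2pq}+\sum_{j\in J_k}a_j\biggr).
\]
Each $j$ belongs to at most $C\log(j+1)$ of the sets $J_k$, and the corresponding $k$ are comparable to $j$.
By \eqref{eq-ass} and $2pq>2$, the right-hand side is summable in $k$.
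Thus $m_k\to0$ and $I\alpha_k(0)\to0$, and if $k_0$ is large enough, then $e_k\le\la/2$ for all $k$.

\medskip
\emph{Step 3: Conclusion.}
The mean value of $|x-y|^{p-n}$ over $x\in B_k$ is $\lesssim(R_k+|y|)^{p-n}$. By \eqref{eq-morrey}, there
is thus $x_k\in B_k$ with
\[
I(\nu_k+\phi_k+\alpha_k+\beta_k)(x_k)\lesssim m_k+I\alpha_k(0)+A\delta_k\to0.
\]
For large $k$ we get $W(\alpha_k+\beta_k)(x_k)<1$, and hence $\tau(x_k)>s_k$.
So $\xi_k=(x_k,-s_k/2)$ belongs to $G_k$, and $\xi_k\to(0,0)$. By \eqref{eq-ind},
\[
\limsup_{k\to\infty}\lP f(\xi_k)\le\la/2<f(0,0).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm-main}\,\ref{it-reg}}\label{sect-reg}

The next lemma shows that a persistent set, once it has disappeared, still raises the solution as much as a
permanent one.

\begin{lem}\label{lem-survive}
There is $A_0=A_0(n,p)\ge1$ with the following property. Let $K\subset\Bb(0,r)$ be compact, with
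\[
\cp(K)>0\quad\text{and}\quad\cp(K)\ge A_0s^{q-1}\Cp(K)
\]
for some $s\ge0$. Let $U$ be its capacitary potential in $D=B(0,80r)$, and let $v$ solve \eqref{eq-para} in
$D\times(0,\infty)$ with initial values $U$ and zero lateral values. Then
\[
v(\cdot,t)\gtrsim(\cp(K)/r^{n-p})^{q'}\quad\text{a.e.\ in }B(0,r),\text{ for }0\le t\le s.
\]
\end{lem}

\begin{proof}
Let $\sigma=-\Delta_pU$ and $\om=(\sigma(K)/r^{n-p})^{q'}$. By \eqref{eq-KM},
\begin{equation}\label{eq-Ulower}
U\gtrsim W\sigma\gtrsim\om\quad\text{in }B(0,2r),
\end{equation}
so we may assume that $s>0$.

The function $v$ is the gradient flow of the $p$-energy in $L^2(D)$. Hence $\bdy_tv\in L^2$, and for every
$t>0$ the right derivative of $v$ equals $\Delta_pv(\cdot,t)$, see \cite[Chapter~III]{Brezis}.
Since $U$ is a supersolution, $0\le v\le U$, and by comparison $v$ is nonincreasing in $t$.
Thus $Z=v(\cdot,s)$ has a $p$-superharmonic representative. Let $y=U-Z\ge0$, extended by zero outside $D$.
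With $\psi=\min\{(U-v)/\delta,1\}$, monotonicity gives for a.e.\ $t$,
\[
-\int\psi\,\bdy_tv\,dx=\int|\nabla v|^{p-2}\nabla v\cdot\nabla\psi\,dx
\le\int|\nabla U|^{p-2}\nabla U\cdot\nabla\psi\,dx\le\sigma(K).
\]
Integrating in $t$ and letting $\delta\to0$, we obtain
\begin{equation}\label{eq-mass}
\int y\,dx\le s\sigma(K).
\end{equation}

Assume that $\inf_{B(0,r)}Z<\eta\om$, where $\eta=\eta(n,p)$ is small. We derive a contradiction.
Let $\nu$ be the restriction of $-\Delta_pZ$ to $B(0,8r)$. The two inequalities in \eqref{eq-KM} show that
\begin{equation}\label{eq-Zupper}
\nu(\R^n)\lesssim\eta^{p-1}\sigma(K)\quad\text{and}\quad Z\lesssim\eta\om+W\nu\ \text{ in }B(0,2r).
\end{equation}
Let
\[
F=\{z\in K:\nu(B(z,\rho))\le\eta^{(p-1)/2}\sigma(B(z,\rho))\text{ for all }\rho>0\}.
\]
By Besicovitch's covering theorem, $\sigma(K\setminus F)\lesssim\eta^{(p-1)/2}\sigma(K)$.
Thus $\sigma(F)\ge\frac12\sigma(K)$ for small $\eta$.

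Fix $z\in F$ and $0<\rho\le r$. For a measure $\mu$, let
\[
T\mu=\int_\rho^\infty\biggl(\frac{\mu(B(z,t))}{t^{n-p}}\biggr)^{q'}\frac{dt}t.
\]
Then $T\nu\le\eta^{1/2}T\sigma$ and $T\sigma\gtrsim\om$, and \eqref{eq-Ulower} gives $U\gtrsim T\sigma$ in
$B(z,\rho)$. In that ball, the part of $\nu$ outside $B(z,2\rho)$ has Wolff potential $\lesssim T\nu$.
The Riesz potential of the remaining part has mean value
$\lesssim\rho^{p-n}\nu(B(z,2\rho))\lesssim(T\nu)^{p-1}$ over $B(z,\rho)$.
By \eqref{eq-WI}, Chebyshev's inequality and \eqref{eq-Zupper}, $Z\lesssim\eta^{1/2}T\sigma$ on half of
$B(z,\rho)$. For small $\eta$ we conclude that
\begin{equation}\label{eq-half}
y\gtrsim T\sigma\gtrsim\om+\biggl(\frac{\sigma(B(z,\rho))}{\rho^{n-p}}\biggr)^{q'}
\quad\text{on half of }B(z,\rho).
\end{equation}

Let $\gamma=n(p-1)/(n-p)$, and note that $\gamma<1$ because $p<2n/(n+1)$.
With $\mathcal M$ denoting the Hardy--Littlewood maximal operator, we claim that
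\begin{equation}\label{eq-max}
(M_p\sigma_F)^{q'}\lesssim(\mathcal M(y^\gamma))^{1/\gamma}\quad\text{in }\R^n.
\end{equation}
Indeed, let $B(x,t)$ contain a point $z\in F$. If $t\le r/2$, then \eqref{eq-half} with $\rho=2t$ bounds
$(\sigma(B(x,t))/t^{n-p})^{q'}$ as required. If $t>r/2$, then \eqref{eq-half} with $\rho=r$ gives
\[
(\mathcal M(y^\gamma)(x))^{1/\gamma}\gtrsim(r/t)^{n/\gamma}\om=(\sigma(K)/t^{n-p})^{q'}.
\]
This proves \eqref{eq-max}. As $\mathcal M$ is bounded on $L^{1/\gamma}$, we get from \eqref{eq-mass} that
$\int(M_p\sigma_F)^{q'}dx\lesssim s\sigma(K)$. Now \eqref{eq-dual}, applied to $\sigma_F$, yields
\[
\cp(K)\le\sigma(K)\lesssim s^{q-1}\Cp(K),
\]
which is impossible if $A_0$ is large. Hence $v(\cdot,t)\ge Z\ge\eta\om$ in $B(0,r)$ for $t\le s$.
\end{proof}

\begin{prop}\label{prop-incr}
Let $0<\la\le1$ and $A=A_0\la^{1-p}$. There is $r_0=r_0(n,p,\la)>0$ such that the following holds if
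$r\le r_0$, $\om_A(r)\ge r^{1/10}$ and $t_0\le-3r^{p/2}$.
Let $u\ge0$ be a bounded weak supersolution in $Q=B(0,Lr)\times(t_0,0)$, with $u\ge\la$ in a neighbourhood of
$Q\setminus\Theta_\tau$. Then
\[
u\gtrsim\la\om_A(r)\quad\text{a.e.\ in }B(0,r)\times(t_0+2r^{p/2},0).
\]
\end{prop}

\begin{proof}
Choose an $A$-persistent set $K\subset\Bb(0,r)$ with $\cp(K)\ge\frac12\Gamma_A(r)$, and let $s=\sup_K\tau$.
By Lemma~\ref{lem-thin}, $s\le r^{p/2}$ for small $r$. With $U$, $v$ and $D$ as in Lemma~\ref{lem-survive}, let
\[
V(x,t)=\begin{cases}\la U(x),&t\le-s,\\ \la v(x,\la^{p-2}(t+s)),&t>-s.\end{cases}
\]
Since $(\la^{p-2}s)^{q-1}=\la^{1-p}s^{q-1}$, Lemma~\ref{lem-survive} shows that $V\ge2h$ a.e.\ in
$B(0,r)\times(t_0,0)$, where $h=c\la\om_A(r)\le1$ and $c=c(n,p)>0$.

The function $V\le\la$ is a weak solution outside $K\times(-\infty,-s]$, and this set does not meet
$\Theta_\tau$. Thus \eqref{eq-energy} applies to $y=(V-u)_+\le1$.
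It provides a set of times $t'\in(t_0,t_0+r^{p/2})$, of positive measure, at which
$\int_D\mathcal E\,dx\lesssim r^{n-p/2}$. At these times $V=\la U$.
Since $\mathcal E\gtrsim|\nabla y|^2(|\nabla V|+|\nabla y|)^{p-2}$, we have
\[
|\nabla y|^p\lesssim\delta^{p-2}\mathcal E+\delta^p|\nabla V|^p\quad\text{for }0<\delta<1.
\]
Take $\delta=r^{p/4}$, and use Poincar\'e's inequality and $\int|\nabla U|^p\,dx\lesssim r^{n-p}$. At time $t'$ we get
\[
\int_Dy^2\,dx\le\int_Dy^p\,dx\lesssim r^n(\delta^{p-2}r^{p/2}+\delta^p)\lesssim r^{n+1/4}.
\]
By \eqref{eq-energy}, the same bound for $\int_Dy^2\,dx$ holds at almost all later times.
As $h^2\gtrsim\la^2r^{1/5}$, it follows for small $r$ that $u(\cdot,t)\ge h$ on half of $B(0,r)$, for a.e.\
$t\in(t_0+r^{p/2},0)$. Since $h^{2-p}r^p\le r^{p/2}$, the claim follows from \eqref{eq-expansion}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}\,\ref{it-reg}]
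We first show that every $f\in C(\bdy\Theta_\tau)$ satisfies
\begin{equation}\label{eq-liminf}
m:=\liminf_{\Theta_\tau\ni\xi\to(0,0)}\uP f(\xi)\ge f(0,0).
\end{equation}
Otherwise there are $0<\la\le1$ and a cylinder $Q=B(0,\rho)\times(-T,0)$ such that
\[
\uP f>m-\la/2\ \text{ in }\Theta_\tau\cap Q\qquad\text{and}\qquad
f>m+2\la\ \text{ on }\bdy\Theta_\tau\cap\overline Q.
\]
For an upper function $u$, let $\tilde u=\min\{u-m+\la/2,2\la\}$ in $\Theta_\tau\cap Q$, and $\tilde u=2\la$ in
$Q\setminus\Theta_\tau$. Then $\tilde u\ge0$, and $\tilde u=2\la$ in a neighbourhood of $Q\setminus\Theta_\tau$.
By the pasting lemma \cite[Lemma~2.9]{BBGP}, $\tilde u$ is $p$-superparabolic in $Q$.

Let $A=A_0\la^{1-p}$. By assumption, $\sum_j\om_A(r_j)=\infty$. We discard the terms with
$\om_A(r_j)<r_j^{1/10}$, and then pass to a suitable residue class of the indices.
This gives radii $\rho_1>\rho_2>\cdots$, independent of $u$, such that $\om_A(\rho_i)\ge\rho_i^{1/10}$,
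\[
\rho_1\le\min\{r_0,\rho/L\},\qquad L\rho_{i+1}\le\rho_i,\qquad
\sum_i\rho_i^{p/2}\le T/6\qquad\text{and}\qquad\sum_i\om_A(\rho_i)=\infty.
\]
Let $t_i=-T+2\sum_{k\le i}\rho_k^{p/2}$ and $\ell_i=c\la\sum_{k\le i}\om_A(\rho_k)$, where $c$ is the constant in
Proposition~\ref{prop-incr}. As long as $\ell_{i-1}\le\la$, that proposition applies inductively to
$\tilde u-\ell_{i-1}$, with $r=\rho_i$ and initial time $t_{i-1}$. It shows that $\tilde u\ge\ell_i$ a.e.\ in
$B(0,\rho_i)\times(t_i,0)$.

Since $\ell_i\to\infty$, there is $i$, independent of $u$, such that $u\ge m+\la/2$ a.e.\ in
$\Theta_\tau\cap(B(0,\rho_i)\times(-T/2,0))$. By Poisson modification, see \cite{KL}, the value of $\uP f$ at a
point is the infimum over upper functions which are continuous near that point.
Hence $\uP f\ge m+\la/2$ everywhere in this set. This contradicts the definition of $m$ and proves
\eqref{eq-liminf}.

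Finally, $\psi(x,t)=|x|^2-t$ is positive on $\overline{\Theta}_\tau\setminus\{(0,0)\}$, and $j\psi$ is
$p$-subparabolic for all $j\ge1$. Thus the $p$-parabolic functions $w_j=-\uP(-j\psi)$ satisfy $w_j\ge j\psi$.
By \eqref{eq-liminf}, they tend to $0$ at the origin. They form a barrier family, and so the origin is regular.
\end{proof}

\section{Self-similar and fractal bottoms}\label{sect-ex}

\begin{proof}[Proof of Corollary~\ref{cor-self}]
If \eqref{eq-self} holds, then $\Gamma_A\equiv0$ for $A>C$, and Theorem~\ref{thm-main}\,\ref{it-irr} applies.
If it fails for every $C$, then for each $A$ there is an $A$-persistent set $K$ with $\cp(K)>0$.
Both sides of the persistence condition are multiplied by $a^{n-p}$ when $K$ is replaced by $aK$.
Hence all the sets $a^iK$ are $A$-persistent, and $\om_A(r)$ is bounded away from zero for small $r$.
Theorem~\ref{thm-main}\,\ref{it-reg} then gives regularity.
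\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-frac}]
In this proof, the constants may also depend on $F$, $l$ and $\theta$. Let $F_\rho=\{\dist(\cdot,F)\le\rho\}$.
For $\rho\le t\le1$, the set $F_\rho\cap B(x,t)$ is covered by $\lesssim(t/\rho)^d$ balls of radius $\rho$.

If $l>p$, then $\Bb(0,r)$ is $A$-persistent for all small $r$, and so the origin is regular.

If $l<p$, let $K\subset\Bb(0,r)$ be $1$-persistent with $\cp(K)>0$. Lemma~\ref{lem-thin} shows that
$K\subset F_\rho$ with $\rho=Cr^{p/l}$. Hence $\cp(K)\lesssim(r/\rho)^d\rho^{n-p}$ and
$\om_1(r)\lesssim r^{(p/l-1)(n-p-d)q'}$ for small $r$. The origin is thus irregular.

If $l=p$ and $d<n-pq$, apply Lemma~\ref{lem-thin} with $\rho=\max_K\dist(\cdot,F)$, or with arbitrarily small
$\rho$ if $K\subset F$. It shows that $\Gamma_A(r)=0$ for large $A$ and small $r$, and so the origin is irregular.

Finally, let $l=p$ and $d\ge n-pq$. Let $K=F_\rho\cap\Bb(0,r)$, where $\rho=2^{-N}r$.
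Since $d<n-p$, the density $\mu=\rho^{-p}\chi_K$ satisfies $W\mu\lesssim1$. By \eqref{eq-dom},
\[
\cp(K)\gtrsim\rho^{-p}|K|\gtrsim\rho^{n-p}(r/\rho)^d.
\]
With $t_i=2^i\rho$, the function
\[
f=\frac1N\sum_{i=0}^{N-1}t_i^{-p}\chi_{F_{2t_i}\cap B(0,2r)}
\]
satisfies $If\gtrsim1$ on $K$. Therefore
\[
\Cp(K)\lesssim\int f^q\,dx\lesssim N^{-q}\sum_{i=0}^{N-1}t_i^{n-pq}(r/t_i)^d
\le N^{1-q}\rho^{n-pq}(r/\rho)^d.
\]
As $\sup_K\tau\le\theta\rho^p$, the set $K$ is $A$-persistent if $N$ is large in terms of $A$, independently of $r$.
Thus $\om_A$ is bounded away from zero for small $r$, and the origin is regular.
\end{proof}

\end{document}
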